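\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\str}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\begin{document}
\title[Higher Noether-Lefschetz loci: a short proof]{A short proof of the dimension formula for higher Noether-Lefschetz loci of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kloosterman's theorem that the Jacobian elliptic surfaces over $\Ps^1$ with geometric genus $n-1\geq 1$, non-constant $j$-invariant and Picard number at least $r$ depend on exactly $10n-r$ moduli.
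\end{abstract}
\maketitle

\section{Introduction}
For $n\geq 2$, write $\M_n$ for the coarse moduli space of complex Jacobian elliptic surfaces $\pi:X\ra\Ps^1$ with $p_g(X)=n-1$. Let $U\subset \M_n$ be the set of surfaces whose $j$-invariant is not constant. The Picard number $\rho(X)$ defines the \emph{higher Noether-Lefschetz loci}
\[ \NL_r:=\{[\pi:X\ra \Ps^1]\in\M_n \mid \rho(X)\geq r\}. \]
This note contains a new proof of the following result.

\begin{Thm}[{Kloosterman \cite[Theorem 1.1]{Klo}}]\label{Main}
Let $n\geq 2$ and $2\leq r\leq 10n$. Then
\[ \dim \NL_r\;\geq\;\dim (\NL_r\cap\, U)\;=\;10n-r. \]
\end{Thm}

The case $r=3$ goes back to Cox \cite{Cox}, and the case $n=2$ belongs to the theory of $K3$ surfaces. The only proof of the general case that we know of is the one in \cite{Klo}. There the lower bound is derived from the dimensions of Hurwitz spaces and an analysis of twists and configurations of singular fibers. For the upper bound, $X$ is replaced by a singular hypersurface in $\Ps(1,1,2n,3n)$. One then needs Steenbrink's extension of the Jacobian ring description of the Hodge structure to surfaces with rational double points, and an estimate for Hilbert functions. None of these tools is used here.

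We obtain the lower bound by counting equations. If all singular fibers are of type $I_\nu$ and there are at most $k$ of them, then $\rho(X)\geq 12n+2-k$. Having at most $k$ distinct zeros imposes $12n-k$ conditions on the discriminant, and a single example shows that these conditions can be met. This example is one of the base changes of Beauville's surfaces \cite{Beau} that are also the starting point in \cite[Section 5]{Klo}.

For the upper bound we stay on the smooth surface $X$ and fix one general holomorphic $2$-form $\omega$. Contraction with $\omega$ embeds the first order deformations of $X$ that preserve the zero-section into $H^1(X,\Omega^1_X)$, a space of dimension $10n$. A deformation that preserves a curve is sent to a class that vanishes on this curve, so $r$ independent curves leave at most $10n-r$ dimensions. The injectivity statement (Proposition~\ref{inj}) is not new. It appears in Shepherd-Barron's work on the generic Torelli problem \cite[Section 4]{SB}, and the proof we include is essentially his, written with cocycles. Our point is that this argument is blind to the singular fibers, and therefore bounds every component of $\NL_r\cap\, U$. Shepherd-Barron's period calculations have also been used by Park \cite{Park}, to prove density results for loci of given Mordell-Weil rank.

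Section~\ref{Prel} lists the textbook facts on elliptic surfaces that we need. The two inequalities that make up Theorem~\ref{Main} are proved in Sections~\ref{lower} and~\ref{upper}, which are independent of each other. Section~\ref{concl} explains what the method gives for constant $j$-invariant.

\section{Definitions \& Notation}\label{Prel}
The ground field is $\C$, and $n\geq 2$ is fixed. An \emph{elliptic surface} is a relatively minimal genus one fibration $\pi:X\ra\Ps^1$ on a smooth projective surface with $p_g(X)=n-1$, together with a section $S\subset X$. Isomorphisms respect the fibration and the section, but may move the base. The \emph{dimension} of a subset of $\M_n$ is the largest dimension of a locally closed subvariety contained in it. For a countable union of subvarieties this is the largest of their dimensions.

Let $V_m$ be the space of forms of degree $m$ in $u,v$. For $(P,Q)\in V_{4n}\times V_{6n}$ put $\Delta=4P^3+27Q^2\in V_{12n}$. Let $W$ be the open set of pairs such that $\Delta\neq 0$ and no point of $\Ps^1$ is both a zero of order $\geq 4$ of $P$ and a zero of order $\geq 6$ of $Q$. It has dimension $10n+2$. A point of $W$ defines an elliptic surface, namely the minimal resolution of the Weierstrass model
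\[ y^2=x^3+Px+Q, \]
and its $j$-invariant is $j=1728\cdot 4P^3/\Delta$. We use the following standard facts; see \cite{MiMS} for the first and \cite{MiES} for the others.
\begin{enumerate}
\item[(a)] The resulting map $W\ra\M_n$ is a surjective morphism. Its fibers are the orbits of the $4$-dimensional group $\SL_2\times\C^*$.
\item[(b)] We have $\Omega^2_X\cong\pi^*\str_{\Ps^1}(n-2)$, $S^2=-n$ and $\dim H^1(X,\Omega^1_X)=10n$.
\item[(c)] Over a zero of $\Delta$ of order $\nu>0$ at which $P$ does not vanish, the fiber is of type $I_\nu$ and has $\nu$ irreducible components.
\item[(d)] If $m(p)$ is the number of components of $\pi^{-1}(p)$, then $\rho(X)\geq 2+\sum_p (m(p)-1)$.
\end{enumerate}

\section{The lower bound}\label{lower}

\begin{Thm}\label{lowerthm} If $2\leq r\leq 10n$, then $\dim(\NL_r\cap\, U)\geq 10n-r$.
\end{Thm}

\begin{proof}
Put $k=12n+2-r$, so that $2n+2\leq k\leq 12n$. Let $W^0\subset W$ be the open set of pairs $(P,Q)$ without a common zero in $\Ps^1$. For such a pair, $P$ vanishes at no zero of $\Delta$. So $j$ has a pole and is not constant. If moreover $\Delta$ has at most $k$ distinct zeros, then (c) and (d) give $\rho(X)\geq 2+12n-k=r$.

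Consider the equation
\[ y^2=x(x-u^{2n})(x-v^{2n}). \]
At no point of $\Ps^1$ does the cubic have a triple root. Hence a translation in $x$ turns this equation into a point of $W^0$. Its discriminant
\[ \Delta_0=-u^{4n}v^{4n}(u^{2n}-v^{2n})^2 \]
has $2n+2$ distinct zeros. Since $2n+2\leq k\leq 12n$, we can write $\Delta_0$ as a product of $k$ powers of linear forms, possibly proportional, with exponents $m_1,\dots,m_k\geq 1$. Therefore
\[ Y:=\{(P,Q,\ell_1,\dots,\ell_k)\in W^0\times V_1^k \mid 4P^3+27Q^2=\ell_1^{m_1}\cdots\ell_k^{m_k}\} \]
is not empty. It is defined by $12n+1$ equations, so
\[ \dim Y\geq (10n+2)+2k-(12n+1)=2k-2n+1. \]

By the first paragraph, the morphism $Y\ra\M_n$ takes values in $\NL_r\cap\, U$. A pair $(P,Q)$ determines the $\ell_i$ up to finitely many choices and $k-1$ independent scalars. Together with (a), this shows that the fibers of $Y\ra \M_n$ have dimension at most $k+3$. The image is thus a constructible set of dimension at least $k-2n-2=10n-r$.
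\end{proof}

\section{The upper bound}\label{upper}
Let $C$ be a smooth curve on $X$. A local $1$-form on $X$ has a \emph{restriction} to $C$, which is a section of the rank two bundle $\Omega^1_X|_C$, and a \emph{pull-back} to $C$, which is a section of $\Omega^1_C$. We need both.

\begin{Def} A class $\theta\in H^1(X,T_X)$ \emph{preserves} $C$ if it can be represented by a \v{C}ech cocycle $(\theta_{il})$ of vector fields that are tangent to $C$.
\end{Def}

Let $\omega\neq 0$ be a holomorphic $2$-form on $X$, with divisor $D$. For a vector field $\xi$, we write $\omega(\xi)$ for the $1$-form $\omega(\xi,\cdot)$. This contraction is an isomorphism from $T_X$ onto the subsheaf $\Omega^1_X(-D)$ of $\Omega^1_X$. It induces a linear map
\[ H^1(X,T_X)\ra H^1(X,\Omega^1_X),\qquad \theta\mapsto\omega(\theta). \]
Because $\omega$ is alternating,
\begin{equation}\label{alt}
\text{if $\xi$ is tangent to $C$, then the pull-back of $\omega(\xi)$ to $C$ is zero.}
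\end{equation}

\begin{Lem}\label{fiber} Let $F=\pi^{-1}(p)$ be a smooth fiber such that $dj(p)\neq 0$, and let $t$ be a local coordinate on $\Ps^1$ centered at $p$. Then $H^0(F,\Omega^1_X|_F)=\C\, dt$.
\end{Lem}

\begin{proof}
The extension class of
\[ 0\ra\str_F\, dt\ra\Omega^1_X|_F\ra\Omega^1_F\ra 0 \]
is, up to sign, the Kodaira-Spencer class of $\pi$ at $p$. It is non-zero, since otherwise the family $\pi$ would be trivial modulo $t^2$ and $dj(p)$ would vanish. As $\Omega^1_F\cong\str_F$, a section of $\Omega^1_X|_F$ with non-zero image in $\Omega^1_F$ would split the sequence. So every section lies in $H^0(F,\str_F)\,dt$.
\end{proof}

\begin{Prop}[{cf.\ \cite[Section 4]{SB}}]\label{inj} Suppose that $j$ is not constant. Then there is a holomorphic $2$-form $\omega$ on $X$ such that $\omega(\theta)\neq 0$ for every non-zero $\theta\in H^1(X,T_X)$ that preserves $S$.
\end{Prop}

\begin{proof}
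All but finitely many fibers satisfy the hypothesis of Lemma~\ref{fiber}. By (b) we can choose $\omega$ such that $D$ is a sum of $n-2$ distinct fibers of this kind. Let $\theta$ be represented by vector fields $\theta_{il}$ tangent to $S$, and suppose that $\omega(\theta)=0$. Then there are local holomorphic $1$-forms $\alpha_i$ with
\[ \omega(\theta_{il})=\alpha_i-\alpha_l. \]

By \eqref{alt}, the pull-backs of the $\alpha_i$ to $S$ glue to a holomorphic $1$-form on $S\cong\Ps^1$. Hence these pull-backs are zero.

Let $F$ be a component of $D$. Since $\omega$ vanishes along $F$, the restrictions of the $\alpha_i$ to $F$ glue to a section of $\Omega^1_X|_F$. By Lemma~\ref{fiber} this section equals $c\,dt$ for a constant $c$. We have just seen that it vanishes on the tangent line to $S$ at the point $S\cap F$. As $dt$ does not vanish on this line, $c=0$.

Since $D$ is reduced, it follows that each $\alpha_i$ is a section of $\Omega^1_X(-D)$. So $\alpha_i=\omega(\xi_i)$ for a holomorphic vector field $\xi_i$. Then $\theta_{il}=\xi_i-\xi_l$, that is, $\theta=0$.
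\end{proof}

The next lemma is the routine passage from a subvariety of $\M_n$ to a space of first order deformations. For the Kodaira-Spencer map we refer to \cite[Section 9.1]{Voi}.

\begin{Lem}\label{family} Let $Z\subset\NL_r$ be an irreducible locally closed subvariety of dimension $d$. Then some surface $X$ in $Z$ admits
\begin{itemize}
\item smooth irreducible curves $C_1,\dots,C_\rho$, with $\rho\geq r$, whose intersection matrix is non-degenerate, and
\item a $d$-dimensional subspace $\Theta\subset H^1(X,T_X)$ whose elements preserve each of the curves $S,C_1,\dots,C_\rho$.
\end{itemize}
\end{Lem}

\begin{proof}
By (a) there is an irreducible $d$-dimensional subvariety $B\subset W$ that maps dominantly to $Z$. Let $X_K$ be the elliptic surface defined by its generic point, over an algebraic closure $K$ of $\C(B)$. Then $\rho:=\rho(X_K)\geq r$. Indeed, $B$ is defined over a countable algebraically closed field $k_0\subset \C$, and a $k_0$-embedding of $\overline{k_0(B)}$ in $\C$ gives a point $b\in B$. Both $X_b$ and $X_K$ arise from one surface over $\overline{k_0(B)}$ by an extension of algebraically closed fields, which does not change the Picard number.

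Every divisor is a difference of very ample ones. So by Bertini's theorem the rational N\'eron-Severi group of $X_K$ has a basis of $\rho$ smooth irreducible curves, and their intersection matrix is non-degenerate. These curves, the surface, its fibration and its section are defined over a finite extension of $\C(B)$. Replace $B$ by a sufficiently small smooth variety with this extension as function field. We then have a smooth projective family $f:\X\ra B$ of elliptic surfaces, with divisors $\mathcal{S},\mathcal{C}_1,\dots,\mathcal{C}_\rho$ that are smooth over $B$, such that the moduli map $B\ra Z$ has finite fibers. We may also assume that $R^1f_*T_{\X/B}$ is locally free and commutes with base change. The intersection matrix is the same on all fibers of $f$.

We claim that the Kodaira-Spencer map $\kappa:T_B\ra R^1f_*T_{\X/B}$ is injective as a map of sheaves. A vector field $\xi$ in its kernel lifts, locally on $B$, to a vector field on $\X$. Since $f$ is proper, the flow of the lift gives isomorphisms $X_{b(0)}\ra X_{b(s)}$ for small $s$, along each integral curve $b(s)$ of $\xi$. By continuity they respect the homology classes of the zero-section $S$ and of a fiber $F$. Since $S^2<0$ and $F^2=0$, they map the zero-section to the zero-section and fibers to fibers. So the moduli map is constant along $b(s)$. Its fibers are finite, hence $\xi=0$.

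It follows that $\kappa_b:T_bB\ra H^1(X_b,T_{X_b})$ is injective for general $b$. Take $X=X_b$ and let $\Theta$ be the image of $\kappa_b$. The class $\kappa_b(\xi)$ is represented by the differences of local lifts of $\xi$ to $\X$. If $\mathcal{C}$ is any one of the divisors above, then these lifts can be chosen tangent to $\mathcal{C}$, because $\mathcal{C}\ra B$ is smooth. So $\kappa_b(\xi)$ preserves $\mathcal{C}\cap X_b$.
\end{proof}

\begin{Thm}\label{upperthm} If $2\leq r\leq 10n$, then $\dim(\NL_r\cap\, U)\leq 10n-r$.
\end{Thm}

\begin{proof}
Apply Lemma~\ref{family} to an irreducible locally closed subvariety of $\NL_r\cap\, U$ of dimension $d$. The pull-back map
\[ H^1(X,\Omega^1_X)\ra\bigoplus_{a=1}^{\rho}H^1(C_a,\Omega^1_{C_a})\cong\C^\rho \]
sends the classes of $C_1,\dots,C_\rho$ to the rows of their intersection matrix. It is therefore surjective, and by (b) its kernel $N$ has dimension $10n-\rho$. Choose $\omega$ as in Proposition~\ref{inj}. The map $\theta\mapsto\omega(\theta)$ is injective on $\Theta$, and by \eqref{alt} it sends $\Theta$ into $N$. Hence $d\leq 10n-\rho\leq 10n-r$.
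\end{proof}

Theorems~\ref{lowerthm} and~\ref{upperthm} together prove Theorem~\ref{Main}.

\section{Concluding remarks}\label{concl}

\begin{Rem}\label{const}
The hypothesis on $j$ enters the upper bound only through Lemma~\ref{fiber}. If $j$ is constant, let $D$ be any sum of $n-2$ distinct smooth fibers. For each of them $h^0(F,\Omega^1_X|_F)\leq 2$, so the sections vanishing on the tangent line to $S$ form a space of dimension at most one. The proof of Proposition~\ref{inj} yields one such section for each component of $D$, and shows that $\theta=0$ if all of them vanish. The kernel of $\theta\mapsto \omega(\theta)$ on $\Theta$ therefore has dimension at most $n-2$, and
\[ \dim\NL_r\leq 10n-r+(n-2). \]
The same loss of $n-2$ is noted for the Jacobian ring method in \cite[Section 9]{Klo}. By \cite[Section 7]{Klo}, equality holds for $r=10n$ and $n\leq 5$.
\end{Rem}

\begin{Rem}
Suppose that $j=0$ or $j=1728$ on all of $Z$. After shrinking $B$, the family $\X\ra B$ has an automorphism of order $3$ or $4$, which multiplies $\omega$ by a non-real root of unity $\zeta$. This automorphism fixes the elements of $\Theta$ and maps $N$ to itself, so $\omega(\Theta)$ lies in the $\zeta$-eigenspace of $N$. Complex conjugation exchanges this space with the $\bar\zeta$-eigenspace of $N$, so its dimension is at most $(10n-r)/2$. With Remark~\ref{const} we find
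\[ \dim Z\leq 6n-2-r/2. \]
For even $r\leq 2+48n/5$, the families with $j=0$ constructed in \cite[Section 7]{Klo} attain this bound.
\end{Rem}

\end{document}
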